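\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[left=2.5cm,right=2.5cm,top=3cm,bottom=3cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathbb{T}}

\begin{document}

\title{Ulam stability of the real line modulo uncountable subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kanovei and Reeken proved that a Borel function $\R\to\R$ which is additive modulo a countable subgroup $G$ is linear modulo $G$, so that $\R/G$ has only linear Borel-definable automorphisms. We settle what becomes of both conclusions for uncountable Polishable subgroups. The first always fails: among the proper Polishable subgroups of $\R$, it characterizes the countable ones. The second may either fail or hold. We exhibit a $\sigma$-compact Polishable $G$ for which $\R/G$ has continuum many nonlinear definable automorphisms, and is definably isomorphic both to its own square and to a quotient of $\Q_p$. By a probabilistic construction, we then obtain an uncountable $\sigma$-compact Polishable $G$ for which the ring of definable endomorphisms of $\R/G$ is $\Z$. Finally, we show that both conclusions hold for the subgroups generated by Borel independent sets.
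\end{abstract}

\maketitle

\section{Introduction}

A Borel solution of Cauchy's equation $f(x+y)=f(x)+f(y)$ is linear. In the spirit of Ulam's stability problem, one may ask whether this persists when the equation is only required to hold up to a small error. Here we measure errors by a subgroup $G$ of $\R$, or more generally of $\R^d$. Call a function $f\colon\R\to\R^d$ \emph{$G$-additive} if
\[\delta f(x,y):=f(x)+f(y)-f(x+y)\in G\quad\text{for all }x,y\in\R,\]
and \emph{$G$-linear} if there is a $c\in\R^d$ with $f(x)-xc\in G$ for all $x\in\R$. We say that $G$ is \emph{stable} if every Borel $G$-additive function is $G$-linear.

Kanovei and Reeken \cite{KR1,KR2} proved that every countable subgroup $G$ of $\R$ is stable; see also Frantzikinakis \cite{Fr}. It follows that $\R/G$ is \emph{rigid}: each of its \emph{definable} endomorphisms, meaning those with a Borel lift $\R\to\R$, is induced by a linear map. Their work left open the case of uncountable Borel subgroups.

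The subgroups of most interest in this connection are the \emph{Polishable} ones. For these, $\R/G$ is a \emph{group with a Polish cover} in the sense of Bergfalk, Lupini, and Panagiotopoulos \cite{BLP}, and hence an object of the left heart of the category of abelian Polish groups \cite{Lu}. Stability and splitting theorems are by now available for non-Archimedean groups \cite{BLP}, for pro-Lie groups \cite{CCL}, and for maps from $\R$ to Banach spaces \cite{CS}. In the other direction, Farah \cite{Fa} and Kanovei and Lyubetsky \cite{KL} have found failures of stability in infinite products, modulo specially constructed ideals on the index set. None of these results concerns an uncountable proper subgroup of the line. Indeed, a proper Polishable subgroup of $\R$ whose Polish topology is non-Archimedean or locally compact is countable.

\subsection{Stability modulo Polishable subgroups}
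Our first result is a converse to the theorem of Kanovei and Reeken. It determines the stable Polishable subgroups of every Euclidean space.

\begin{theorem}\label{T:A}
A proper Polishable subgroup of $\R$ is stable if and only if it is countable. More generally:
\begin{enumerate}
\item A Polishable subgroup $G$ of $\R^d$ is stable if and only if $G/L$ is countable, where $L$ is the largest linear subspace contained in $G$.
\item No proper subgroup of $\R$ which contains an uncountable Polishable subgroup is stable.
\end{enumerate}
\end{theorem}

Item (1) follows from a general statement about extensions of $\R$ by abelian Polish groups; see Theorem \ref{T:ext}. For item (2) we write down an explicit function.

\subsection{Definable automorphisms}
The functions produced by Theorem \ref{T:A} define homomorphisms $\R\to\R/G$. These need not vanish on $G$, so the rigidity of $\R/G$ is a separate question. It can fail badly. We write $|x|_\T$ for the distance from $x$ to the nearest integer.

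\begin{theorem}\label{T:B}
Let $G=\{x\in\R:\sum_n|2^{n^2}x|_\T<\infty\}$. Then $G$ is a proper $\sigma$-compact Polishable subgroup of $\R$, and:
\begin{enumerate}
\item $\R/G$ has continuum many definable automorphisms which are not induced by linear maps;
\item $\R/G$ is definably isomorphic to $(\R/G)^d$ for every $d\geq1$;
\item if $A$ is $\Z_p$, $\Q_p$, or a nonzero separable Banach space, then $\R/G$ is definably isomorphic to $A/M$ for some Polishable subgroup $M$ of $A$.
\end{enumerate}
\end{theorem}

Item (3) has no counterpart for countable $G$. In that case, by the main stability theorem of \cite{BLP}, every definable homomorphism $\Q_p/M\to\R/G$ with $M$ dense and Polishable is zero.

Theorems \ref{T:A} and \ref{T:B} might suggest that rigidity, too, characterizes countability. Our most delicate result is that it does not.

\begin{theorem}\label{T:C}
There is an uncountable proper $\sigma$-compact Polishable subgroup $G$ of $\R$ such that every definable endomorphism of $\R/G$ is multiplication by an integer.
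\end{theorem}

By Theorem \ref{T:A}, this cannot be deduced from stability, as it is in the countable case. Instead we describe all the definable homomorphisms $\R\to\R/G$, and show that, for a suitably random $G$, none of the nonlinear ones vanishes on $G$.

\subsection{Subgroups which are not Polishable}
The hypothesis of Polishability cannot be removed from Theorem \ref{T:A}, even for $\sigma$-compact groups.

\begin{theorem}\label{T:D}
Let $C\subseteq\R$ be a Borel set which is linearly independent over $\Q$. Then the subgroup and the $\Q$-subspace generated by $C$ are proper stable Borel subgroups of $\R$.
\end{theorem}

Recall that there are Cantor sets $C$ with this property \cite{My}.

\subsection{The structure of the paper}
Section \ref{S:prelim} fixes notation and records the known results that we use. In Section \ref{S:stab} we study the splitting of a family of cocycles and prove Theorem \ref{T:A}. In Section \ref{S:flex} we identify certain quotients of $\R$ with quotients of the infinite torus and deduce Theorem \ref{T:B}. Section \ref{S:rigid} contains the random construction behind Theorem \ref{T:C}. Theorem \ref{T:D} is proved in Section \ref{S:free}.

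\section{Preliminaries}\label{S:prelim}

Our reference for descriptive set theory is \cite{Ke}. All groups are abelian. We write $\T=\R/\Z$, and $\{x\}=x-\lfloor x\rfloor$ for the fractional part of $x$.

\subsection{Polish groups}
The topology of an abelian Polish group is induced by a complete invariant metric; we call the distance $\|a\|$ from $a$ to $0$ a \emph{norm}. We will use Pettis' theorem that a Borel homomorphism between Polish groups is continuous \cite[9.10]{Ke}. We will also use the Lusin--Souslin theorem that an injective Borel map has Borel range and Borel inverse \cite[15.2]{Ke}. Together they imply that a continuous bijective homomorphism of Polish groups is a homeomorphism.

A subgroup of a Polish group is \emph{Polishable} if it is the image of a Polish group under a continuous injective homomorphism. Its Polish topology is then unique, and has the same Borel sets as the subspace topology. A Polishable subgroup of a Banach space has a norm which dominates the ambient one: add the ambient norm to any given norm.

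\subsection{Definable homomorphisms}
Following \cite{BLP}, a homomorphism $A/M\to B/N$ between quotients of Polish groups is \emph{definable} if it is induced by a Borel function $A\to B$. A \emph{definable isomorphism} is a definable homomorphism with a definable inverse. Thus the definable endomorphisms of $\R/G$ are those induced by the Borel $G$-additive functions $f$ with $f(G)\subseteq G$. We use the theorem of Kanovei and Reeken in the following form.

\begin{theorem}[\cite{KR1,Fr}]\label{T:KR}
If $G$ is a countable subgroup of $\R$, then every Borel $G$-additive function $\R\to\R$ is $G$-linear.
\end{theorem}

\subsection{Cocycles}
Let $N$ be a Polish group. A \emph{cocycle} is a symmetric Borel function $\gamma\colon\R^2\to N$ satisfying
\begin{equation}\label{E:cocycle}
\gamma(x,y)+\gamma(x+y,z)=\gamma(x,y+z)+\gamma(y,z).
\end{equation}
It is a \emph{coboundary} if $\gamma=\delta u$ for a Borel $u\colon\R\to N$. The group of cocycles modulo coboundaries is denoted $\mathrm{Ext}(\R,N)$. We let $L^0(\R,N)$ be the Polish group of Borel functions $\R\to N$, identified when equal almost everywhere, with the topology of local convergence in measure \cite{Mo}. The next lemma is a standard one in Moore's theory; we will need the explicit form of $v$.

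\begin{lemma}\label{L:null}
Suppose that the cocycle $\gamma$ vanishes almost everywhere. Then for every $x$ the function $\gamma(x,\cdot)$ is almost everywhere equal to a constant $v(x)$. The function $v$ is Borel and vanishes almost everywhere, and $\gamma=\delta v$.
\end{lemma}

\begin{proof}
Fix $x$. By \eqref{E:cocycle}, $\gamma(x,y)=\gamma(x,y+z)$ for almost all $(y,z)$, which gives the first claim. By Fubini's theorem, $v$ is Borel and vanishes almost everywhere. Finally, for fixed $x,y$ and almost every $z$, equation \eqref{E:cocycle} reads $\gamma(x,y)+v(x+y)=v(x)+v(y)$.
\end{proof}

\section{Stability modulo Polishable subgroups}\label{S:stab}

In this section we prove Theorem \ref{T:A}. We consider a Polish group of cocycles all at once. If every one of them were a coboundary, then their primitives would depend on them continuously, and this can be tested on very simple cocycles. By a \emph{one-parameter subgroup} of $N$ we mean a continuous homomorphism $\R\to N$.

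\begin{theorem}\label{T:ext}
Let $N$ be a Polish group with no nonzero one-parameter subgroup. Suppose that there are $a_n\in N$ and positive integers $k_n$ such that $a_n\to0$ and $k_na_n\not\to0$. Then $\mathrm{Ext}(\R,N)\neq0$.

More precisely, let $e(s,t)=\{s\}+\{t\}-\{s+t\}\in\{0,1\}$. There is a sequence $b=(b_n)$ in $N$ with $\sum_n\|b_n\|<\infty$ such that the cocycle
\[\gamma_b(x,y)=\sum_ne(k_nx,k_ny)\,b_n\]
is not a coboundary.
\end{theorem}

\begin{proof}
Let $\ell^1(N)$ be the Polish group of sequences $b$ with $\|b\|:=\sum_n\|b_n\|<\infty$. Let $\Gamma$ be the subgroup of $\ell^1(N)\times L^0(\R,N)\times N$ consisting of the triples $(b,u,z)$ such that
\[\delta u=\gamma_b\ \text{ almost everywhere},\qquad u(x+1)-u(x)=z\ \text{ for almost all }x.\]
We have $\|\gamma_b(x,y)\|\leq\|b\|$, and a sequence converging in measure has a subsequence converging almost everywhere. Hence $\Gamma$ is closed.

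The projection $\pi\colon\Gamma\to\ell^1(N)$ is injective. Indeed, let $(0,u,z)\in\Gamma$. By Lemma \ref{L:null}, $\delta u=\delta v$ for a Borel $v$ which vanishes almost everywhere. Then $u-v$ is a Borel homomorphism $\R\to N$, and is therefore zero. So $u=0$ almost everywhere, and $z=0$.

Suppose that every $\gamma_b$ is a coboundary. If $\gamma_b=\delta u$ then $u(x+1)-u(x)=u(1)$, since $\gamma_b(x,1)=0$. Thus $\pi$ is surjective, and so $\pi^{-1}$ is continuous. Let $b^{(n)}$ have $a_n$ as its $n$th entry and zeros elsewhere. Then
\[\pi^{-1}(b^{(n)})=\big(b^{(n)},\ x\mapsto-\lfloor k_nx\rfloor a_n,\ -k_na_n\big).\]
Since $b^{(n)}\to0$, we obtain $k_na_n\to0$, a contradiction.
\end{proof}

\begin{corollary}\label{C:banach}
Let $G$ be an uncountable Polishable subgroup of a separable Banach space $B$, and suppose that $G$ contains no line. Then there is a Borel function $f\colon\R\to B$ which is $G$-additive but not $G$-linear.
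\end{corollary}

\begin{proof}
Give $G$ a norm dominating that of $B$. As $G$ is uncountable, it is not discrete, so there are nonzero $a_n\to0$ in $G$. Choose $k_n$ so that $k_na_n$ has norm at least $1$ in $B$. The group $G$ has no nonzero one-parameter subgroup, so Theorem \ref{T:ext} supplies a sequence $b$. Let $f(x)=\sum_n\{k_nx\}b_n$, the sum being taken in $B$. Then $\delta f=\gamma_b$, so $f$ is $G$-additive. If $u(x)=f(x)-xc$ belonged to $G$ for all $x$, then $u\colon\R\to G$ would be a Borel function with $\delta u=\gamma_b$.
\end{proof}

On the line, the order makes the choice of $b$ explicit. It also allows us to replace $G$ by any larger proper subgroup, definable or not.

\begin{proposition}\label{P:saw}
Let $b_n>0$, and let $k_n$ be positive integers, with $\sum_nb_n<\infty$ and $\sum_nk_nb_n=\infty$. Let $H$ be a proper subgroup of $\R$ which contains $\sum_{n\in S}b_n$ for every $S\subseteq\omega$. Then $f(x)=\sum_n\{k_nx\}b_n$ is $H$-additive but not $H$-linear.
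\end{proposition}

\begin{proof}
The values of $\delta f$ are subsums of $\sum_nb_n$, so $f$ is $H$-additive. Suppose that $F(x)=f(x)-cx$ takes all its values in $H$. By uniform convergence, $F$ is right-continuous and has left limits, and
\[F(s-)-F(s)=\sum_{n\,:\,k_ns\in\Z}b_n\geq0.\]

We claim that $F$ is nonincreasing. If not, take $x<y$ with $F(x)<F(y)$. Given $r$ with $F(x)<r<F(y)$, let $s=\inf\{t\in[x,y]:F(t)\geq r\}$. Right-continuity gives $F(s)\geq r$. Hence $s>x$, and $F(s)\leq F(s-)\leq r$. So $r=F(s)\in H$. Thus $H$ contains an interval, which is impossible for a proper subgroup.

It follows that the jumps of $F$ in $(0,1]$ have a finite sum. But their sum is $\sum_nk_nb_n$.
\end{proof}

We now have everything needed for Theorem \ref{T:A}.

\begin{proof}[Proof of Theorem \ref{T:A}]
(1) The subspace $L$ is closed in $G$, so $G/L$ is a Polishable subgroup of $\R^d/L$, and it contains no line. Composing with the quotient map and with a linear section of it, we see that $G$ is stable if and only if $G/L$ is. So we may assume that $L=0$. If $G$ is uncountable, Corollary \ref{C:banach} shows that it is not stable.

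Suppose that $G$ is countable and that $f$ is Borel and $G$-additive. Let $G'$ be the product of the coordinate projections of $G$. Applying Theorem \ref{T:KR} to each coordinate, we find $c$ such that $f(x)-xc\in G'$ for all $x$. This function induces a Borel homomorphism from $\R$ to the countable discrete group $G'/G$. That homomorphism is continuous, and hence zero. So $f$ is $G$-linear.

(2) An uncountable Polishable subgroup of $\R$ is not discrete. It therefore contains positive $b_n$ with $\sum_n\|b_n\|<\infty$, for a norm dominating the absolute value, and it contains all their subsums. Apply Proposition \ref{P:saw} with $k_n\geq1/b_n$.
\end{proof}

\section{Quotients with many definable automorphisms}\label{S:flex}

In this section we prove Theorem \ref{T:B}. Given reals $w_n\geq1$, let
\[\ell^1_w(\T)=\Big\{z\in\T^\omega:\sum_nw_n|z_n|_\T<\infty\Big\},\qquad Q_w=\T^\omega/\ell^1_w(\T).\]
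The displayed sum is a complete separable norm, so $\ell^1_w(\T)$ is Polishable. It is also a proper $\sigma$-compact subgroup of $\T^\omega$. Subgroups obtained by pulling back such conditions along characters are familiar in harmonic analysis; see, for example, \cite{HMP}. We identify the corresponding quotients by means of the classical interpolation argument for lacunary sequences.

\begin{proposition}\label{P:interp}
Let $A$ be a Polish group, let $B(r)=\{a\in A:\|a\|\leq r\}$, and put $\varepsilon_n=2^{-n}/w_n$. Suppose that continuous characters $\chi_n\colon A\to\T$ and radii $r_n>0$ satisfy:
\begin{enumerate}
\item every point of $\T$ is at distance less than $\varepsilon_n$ from $\chi_n(B(r_n))$;
\item $r_{n+1}\leq r_n/2$, and $|\chi_n(a)|_\T\leq\varepsilon_n$ for all $a\in B(2r_{n+1})$.
\end{enumerate}
Let $\chi=(\chi_n)\colon A\to\T^\omega$ and $M=\chi^{-1}(\ell^1_w(\T))$. Then $M$ is an $F_\sigma$ Polishable subgroup, and $\chi$ induces a definable isomorphism $A/M\to Q_w$.
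\end{proposition}

\begin{proof}
Clearly $M$ is $F_\sigma$. It is the injective image of the closed subgroup $\{(a,z):\chi(a)=z\}$ of $A\times\ell^1_w(\T)$, and so it is Polishable. The induced map $A/M\to Q_w$ is injective by definition. It remains to find a Borel $s\colon\T^\omega\to A$ with $\chi(s(z))-z\in\ell^1_w(\T)$ for all $z$.

By compactness, (1) remains true with a finite set $F_n\subseteq B(r_n)$ in place of $B(r_n)$. Order each $F_n$. Given $z$, recursively let $a_n$ be the first element of $F_n$ with $|\chi_n(a_0+\dots+a_n)-z_n|_\T<\varepsilon_n$. Then $s(z)=\sum_na_n$ is a Borel function of $z$. Since $\sum_{m>n}a_m\in B(2r_{n+1})$, we have $w_n|\chi_n(s(z))-z_n|_\T\leq2^{1-n}$, as required.
\end{proof}

\begin{corollary}\label{C:line}
Suppose that $\lambda_n>0$ and $\lambda_{n+1}\geq2^{n+1}w_n\lambda_n$ for all $n$. Then
\[G=\Big\{x\in\R:\sum_nw_n|\lambda_nx|_\T<\infty\Big\}\]
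is a proper $\sigma$-compact Polishable subgroup, and $\R/G$ is definably isomorphic to $Q_w$. Moreover, $\R/G$ has continuum many definable automorphisms which are not induced by linear maps.
\end{corollary}

\begin{proof}
For the first assertion, apply Proposition \ref{P:interp} with $\chi_n(x)=\lambda_nx+\Z$ and $r_n=1/\lambda_n$.

For $S\subseteq\omega$, changing the signs of the coordinates in $S$ induces a definable automorphism $\sigma_S$ of $Q_w$ with $\sigma_S^2=\mathrm{id}$. Evaluating at the constant sequence $1/4$ shows that $\sigma_S\neq\sigma_{S'}$ whenever $S\triangle S'$ is infinite. So $\R/G$ has continuum many definable involutions. If an involution of $\R/G$ is induced by $x\mapsto cx$, then $(c^2-1)\R\subseteq G$, and hence $c=\pm1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:B}]
Apply Corollary \ref{C:line} with $w_n=1$ and $\lambda_n=2^{n^2}$. This gives the first sentence and (1). Partitioning $\omega$ into $d$ infinite sets gives $Q_w\cong Q_w^d$, and hence (2). In each group $A$ listed in (3), for every $r,\varepsilon>0$ some continuous character maps $B(r)$ onto an $\varepsilon$-dense subset of $\T$. So $\chi_n$ and $r_{n+1}$ may be chosen recursively as in Proposition \ref{P:interp}.
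\end{proof}

The next example shows that no smallness condition expressed by a Hausdorff measure implies rigidity.

\begin{example}
Let $h$ be a gauge function, that is, continuous and increasing with $h(0)=0$. In Corollary \ref{C:line}, choose $\lambda_n$ to be a sufficiently large multiple of $n!$. Then choose $w_n$ so large that $(2n\lambda_n+3)\,h(2/(w_n\lambda_n))\leq2^{-n}$. The set $X_n=\{x\in[-n,n]:|\lambda_nx|_\T\leq1/w_n\}$ is covered by $2n\lambda_n+3$ intervals of length $2/(w_n\lambda_n)$. Every element of $G$ lies in all but finitely many $X_n$. Hence $G$ contains $\Q$ and has Hausdorff $h$-measure zero, while $\R/G$ has continuum many nonlinear definable automorphisms.
\end{example}

\section{A rigid quotient by an uncountable Polishable subgroup}\label{S:rigid}

This section is devoted to the proof of Theorem \ref{T:C}. The group $G$ will consist of infinite integer combinations of random generators $b_i$. Modulo $G$, every Borel $G$-additive function will turn out to be a linear function plus a series like that of Proposition \ref{P:saw}. At any given scale such a series has few parameters, whereas $G$ has very many generators, each of which the function must map into $G$.

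\subsection{The construction}
Let $q_0=q_1=5$, and for $n\geq1$ set
\[T_n=q_n^{4q_{n-1}^2},\qquad q_{n+1}=T_n^{20},\qquad s_n=T_n^{-3},\qquad\eta_n=T_n^{-10}=q_{n+1}^{-1/2},\qquad M_n=(n!)^2.\]
Then $q_{n+1}\geq q_n^{80}$ and $\log q_{n+1}=80q_{n-1}^2\log q_n$. It follows that
\begin{equation}\label{E:growth}
M_n=o(\log q_{n-1}),\qquad M_n\log q_{n+1}=o(q_{n-1}^3).
\end{equation}

Let $I$ be the disjoint union of finite sets $I_n$, for $n\geq1$, with $|I_n|=q_n^3$. Write $I_{\leq n}=I_1\cup\dots\cup I_n$, and put $w_i=1/n!$ for $i\in I_n$. Let $V$ be the Banach space of those $v\in\R^I$ with $\|v\|:=\sum_iw_i|v_i|<\infty$, and let $e_i$ denote its unit coordinate vectors. Let $\Lambda$ be the closed subgroup $V\cap\Z^I$. We write $v_{\leq n}$ and $v_{>n}$ for the restrictions of $v$ to $I_{\leq n}$ and to its complement, and $|v|_1=\sum_i|v_i|$. Note that $|v_{\leq n}|_1\leq n!\,\|v\|$.

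Choose reals $b_i$ independently, with $b_i$ uniformly distributed in $(0,1/q_n]$ for $i\in I_n$. Write $b(v)=\sum_iv_ib_i$. This is a bounded linear functional on $V$, and for all large $n$,
\begin{equation}\label{E:tail}
|b(v_{>n})|\leq q_{n+1}^{-3/4}\|v\|\qquad(v\in V).
\end{equation}
Our group will be $G=b(\Lambda)$.

An \emph{$n$-test} is a tuple $(c,S,(\lambda_j)_{j\in S})$ in which:
\begin{itemize}
\item $c\in q_{n+1}^{-1}\Z$ and $|c|\leq M_n$;
\item $S\subseteq I_{\leq n}$ and $|S|\leq M_n$;
\item the $\lambda_j$ are integers with $|\lambda_j|\leq q_{n+1}$.
\end{itemize}
The test \emph{fits} if for every $i\in I_{n-1}$ there is an $m^i\in\Z^{I_{\leq n}}$ with $|m^i|_1\leq M_n$ and
\[\Big|cb_i+\sum_{j\in S}\{\lambda_jb_i\}b_j-b(m^i)\Big|\leq\eta_n.\]

\begin{lemma}\label{L:random}
Almost surely, the following hold for all large $n$.
\begin{itemize}
\item[$(\mathrm A_n)$] If $m\in\Z^{I_{\leq n}}$ and $0<|m|_1\leq q_{n-1}^2$, then $|b(m)|\geq s_n$.
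\item[$(\mathrm B_n)$] If $\lambda\in\Z$ and $q_n\leq|\lambda|\leq q_{n+1}$, then $|\lambda b_i|_\T>1/10$ for some $i\in I_n$.
\item[$(\mathrm C_n)$] Every $n$-test which fits satisfies
\begin{equation}\label{E:conclusion}
|\lambda_j|<q_{n-1}^{3/2}\ \text{ for all }j\in S,\qquad\text{and}\qquad\Big|c+\sum_{j\in S}\lambda_jb_j\Big|_\T<\frac1{q_{n-1}}.
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
By the Borel--Cantelli lemma, it suffices to show that the probabilities of failure are summable. Throughout, $n$ is large.

There are at most $(2|I_{\leq n}|+1)^{q_{n-1}^2}\leq T_n$ vectors $m\in\Z^{I_{\leq n}}$ with $|m|_1\leq q_{n-1}^2$. For each nonzero one, the probability that $|b(m)|<s_n$ is at most $2s_nq_n$. So $(\mathrm A_n)$ fails with probability at most $2/T_n$.

If $|\lambda|\geq q_n$ and $i\in I_n$, then $|\lambda b_i|_\T\leq1/10$ with probability at most $1/2$. So $(\mathrm B_n)$ fails with probability at most $2q_{n+1}2^{-q_n^3}$, which is summable by \eqref{E:growth}.

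It remains to bound the probability that $(\mathrm A_n)$ holds and $(\mathrm C_n)$ fails. Write $q=q_{n-1}$, $M=M_n$, $K=q^{1/2}$, and $d=q^3=|I_{n-1}|$. Suppose that a test fits and violates \eqref{E:conclusion}. Join distinct $i,j\in I_{n-1}\setminus S$ by an edge if $m^i_j\neq0$ or $m^j_i\neq0$. Every subgraph has average degree at most $2M$, so this graph is $(2M+1)$-colorable. It therefore has an independent set $J$ with $|J|\geq d/(4M)$.

For an integer $k$ with $|k|\leq M$, let $Y_k$ be the set of $x\in[0,1/q]$ such that
\begin{equation}\label{E:Y}
\Big|(c-k)x+\sum_{j\in S}\{\lambda_jx\}b_j-b(m)\Big|\leq\eta_n\quad\text{for some }m\in\Z^{I_{\leq n}\setminus J}\text{ with }|m|_1\leq M.
\end{equation}
Let $Y=\bigcup_kY_k$. Taking $k=m^i_i$, we see that $b_i\in Y$ for every $i\in J$.

Now fix a test and a set $J\subseteq I_{n-1}\setminus S$ with $|J|\geq d/(4M)$, and condition on $(b_j)_{j\notin J}$. This determines $Y$, and it determines whether \eqref{E:conclusion} holds. Assume that \eqref{E:conclusion} fails, and that $(\mathrm A_n)$ holds for the vectors supported outside $J$. We claim that the Lebesgue measure of $Y$ satisfies
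\begin{equation}\label{E:small}
q\,|Y|\leq q^{-1/4}.
\end{equation}

Let $\lambda^*=\max_{j\in S}|\lambda_j|$, with $\lambda^*=0$ if $S$ is empty. Put $\ell=K/\lambda^*$ if $\lambda^*\geq q^{3/2}$, and $\ell=1/q$ otherwise. Then $\ell\leq1/q$ and $\lambda^*\ell\leq K$. Cover $[0,1/q]$ by intervals $W$ of length $\ell$ whose total length is at most $2/q$. Fix $k$, and set
\[\sigma=c-k+\sum_{j\in S}\lambda_jb_j,\qquad p(x)=(\lfloor\lambda_jx\rfloor)_{j\in S}.\]
The expression inside the absolute value in \eqref{E:Y} is $\sigma x-b(p(x)+m)$. On each $W$, every coordinate of $p$ is monotone and varies by at most $K+1$. So $p$ takes at most $M(K+1)+1$ values on $W$. We distinguish two cases.

\emph{Case 1: $|\sigma|\ell\geq s_n/2$.} Each value of $p$, together with each of the at most $T_n$ choices of $m$, contributes a set of measure at most $2\eta_n/|\sigma|$. Hence
\[|Y_k\cap W|\leq\big(M(K+1)+1\big)\,T_n\,\frac{4\eta_n\ell}{s_n}\leq\frac\ell K.\]

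\emph{Case 2: $|\sigma|\ell<s_n/2$.} If $\lambda^*<q^{3/2}$, then the failure of \eqref{E:conclusion} would give $|\sigma|\ell\geq q^{-2}>s_n$. So in this case $\ell=K/\lambda^*$. Let $x,x'\in Y_k\cap W$ have witnesses $m,m'$, and let $r=p(x)-p(x')+m-m'$. This vector is supported outside $J$, and
\[|r|_1\leq M(K+3)\leq q^2,\qquad|b(r)|\leq|\sigma|\ell+2\eta_n<s_n.\]
Hence $r=0$. It follows that $|p(x)-p(x')|_1\leq2M$, so $\lambda^*|x-x'|\leq2M+1$. Thus $|Y_k\cap W|\leq(2M+1)\ell/K$.

Summing over $W$ and $k$, we obtain $q|Y|\leq2(2M+1)^2/K$, which gives \eqref{E:small}.

The conditional probability that $b_i\in Y$ for all $i\in J$ is therefore at most $q^{-d/(16M)}$. There are at most $2^d$ sets $J$. By \eqref{E:growth}, there are at most $q_{n+1}^{3M}\leq2^d$ tests. Using \eqref{E:growth} once more, the probability that we are bounding is at most $4^dq^{-d/(16M)}\leq2^{-d}$.
\end{proof}

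For the rest of this section, fix $(b_i)$ as in Lemma \ref{L:random}, and let $G=b(\Lambda)$.

\begin{lemma}\label{L:group}
The map $b\colon\Lambda\to G$ is injective, and $G$ is an uncountable proper $\sigma$-compact Polishable subgroup of $\R$.
\end{lemma}

\begin{proof}
Let $k\in\Lambda$ be nonzero. For large $n$ we have $0<|k_{\leq n}|_1\leq n!\,\|k\|\leq q_{n-1}^2$. By $(\mathrm A_n)$ and \eqref{E:tail}, $|b(k_{\leq n})|\geq s_n>|b(k_{>n})|$. So $b$ is injective, and $G$ is Polishable.

Since $\sum_n1/n!<\infty$, the group $\Lambda$ is uncountable. If $G$ were $\R$, then $b\colon\Lambda\to\R$ would be a homeomorphism, whereas $\Lambda$ is totally disconnected. Finally, the closed balls of $\Lambda$ are compact in the product topology. By \eqref{E:tail}, $b$ is continuous on each of them for that topology. So $G$ is $\sigma$-compact.
\end{proof}

\subsection{A normal form for $G$-additive functions}
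The next proof uses two standard devices of measurable cohomology: a cocycle on a compact group is made bounded, and is then averaged; compare \cite{Mo,AM}.

\begin{proposition}\label{P:normal}
Let $f\colon\R\to\R$ be Borel and $G$-additive. Then there are $c\in\R$, a set $S\subseteq I$ with $\sum_{j\in S}w_j<\infty$, and integers $\lambda_j$ for $j\in S$, such that for all $x$,
\[f(x)\equiv cx+\sum_{j\in S}\{\lambda_jx\}b_j\pmod G.\]
\end{proposition}

\begin{proof}
Let $c=f(1)$. Then $f(x)-cx$ is $1$-periodic modulo $G$, so it agrees modulo $G$ with a Borel function $g\colon\T\to\R$. The map $\gamma=b^{-1}\circ\delta g\colon\T^2\to\Lambda$ is Borel. Choose $R$ so that $\|\gamma\|\leq R$ outside a set of measure $1/100$. By Fubini's theorem, there is a compact $E\subseteq\T$ of measure greater than $1/2$ with the following property: for each $x\in E$, we have $\|\gamma(x,z)\|\leq R$ for all $z$ outside a set of measure at most $1/10$.

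The compact sets $E\cap(x-E)$ are nonempty. Choose a point $y(x)$ in each of them in a Borel way, and put $h(x)=g(y(x))+g(x-y(x))$. Then $h\equiv g\pmod G$. For each $x$, writing $y=y(x)$, the element
\[\theta(x,z):=b^{-1}\big(h(x)+g(z)-g(x+z)\big)=\gamma(x-y,z)+\gamma(y,x-y+z)\]
has norm at most $2R$ for all $z$ outside a set of measure at most $1/5$. For every $z$,
\[\gamma'(x,x'):=b^{-1}\big(\delta h(x,x')\big)=\theta(x,x'+z)+\theta(x',z)-\theta(x+x',z).\]
Choosing $z$ outside three exceptional sets, we see that $\|\gamma'\|\leq6R$ everywhere.

Let $F(x)=\int_\T\gamma'(x,z)\,dz\in V$. This function is Borel, and $\|F(x)\|\leq6R$. Integrating \eqref{E:cocycle} with respect to $z$ gives $\delta F=\gamma'$. Thus $h-b\circ F$ is a Borel homomorphism $\T\to\R$, and so it is zero.

Each coordinate $F_j$ is additive modulo $\Z$. By Pettis' theorem, $F_j(x)\equiv\lambda_jx\pmod\Z$ for some integer $\lambda_j$. Let $S=\{j:\lambda_j\neq0\}$. For $j\in S$ we have $\int_\T|F_j|\geq\int_\T|\lambda_jx|_\T\,dx=1/4$. Hence $\sum_{j\in S}w_j\leq24R$. Consequently the vector $P(x)=(\{\lambda_jx\})_{j\in S}$ belongs to $V$, and $F(x)-P(x)\in\Lambda$. Therefore $h(x)\equiv b(P(x))\pmod G$.
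\end{proof}

\subsection{Conclusion}
It remains to decide which of these functions map $G$ into itself.

\begin{proof}[Proof of Theorem \ref{T:C}]
By Proposition \ref{P:normal}, a definable endomorphism of $\R/G$ has a lift of the form
\[f(x)=cx+b(P(x)),\qquad P(x)=(\{\lambda_jx\})_{j\in S},\qquad\sum_{j\in S}w_j<\infty.\]
We have $f(G)\subseteq G$. Define Borel maps $\kappa=b^{-1}\circ f\circ b\colon\Lambda\to\Lambda$ and $\psi=P\circ b-\kappa\colon\Lambda\to V$. Both $\delta(P\circ b)$ and $\delta\kappa$ take values in $\Lambda$, and they have the same image under $b$. So $\psi$ is a homomorphism, and by Pettis' theorem it is continuous.

Choose $\rho>0$ such that $\|k\|\leq\rho$ implies $\|\psi(k)\|\leq1$. Taking $k=\lfloor\rho/w_i\rfloor e_i$ gives $\|\psi(e_i)\|\leq2w_i/\rho$ for all but finitely many $i$. Since $P$ is bounded, there is a constant $C$ such that, for all $i\in I$,
\[\|\psi(e_i)\|\leq Cw_i,\qquad\|\kappa(e_i)\|\leq C,\qquad\sum_{j\in S}w_j\leq C.\]

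Let $S_n=S\cap I_{\leq n}$, and let $c_n$ be a point of $q_{n+1}^{-1}\Z$ nearest to $c$. We claim that, for large $n$, the tuple $(c_n,S_n,(\lambda_j)_{j\in S_n})$ is an $n$-test which fits. Certainly $|c_n|\leq M_n$ and $|S_n|\leq Cn!\leq M_n$. If $j\in S_n$ and $i\in I_l$ with $l>n$, then
\[|\lambda_jb_i|_\T\leq|\psi(e_i)_j|\leq Cw_i/w_j\leq C/(n+1)\leq1/10.\]
As $(\mathrm B_l)$ holds for all $l>n$, it follows that $|\lambda_j|<q_{n+1}$. So the tuple is an $n$-test. For $i\in I_{n-1}$, let $m^i=\kappa(e_i)_{\leq n}$, so that $|m^i|_1\leq Cn!\leq M_n$. From $cb_i+b(\psi(e_i))=0$ and \eqref{E:tail} we obtain
\[\Big|c_nb_i+\sum_{j\in S_n}\{\lambda_jb_i\}b_j-b(m^i)\Big|\leq q_{n+1}^{-1}+Cq_{n+1}^{-3/4}\leq\eta_n.\]
This proves the claim.

By $(\mathrm C_n)$, for large $n$ we have $|\lambda_j|<q_{n-1}^{3/2}$ for all $j\in S_n$. Hence, for large $n$,
\begin{equation}\label{E:tail2}
\sum_{j\in S\setminus S_n}(|\lambda_j|+1)\,b_j\leq\sum_{l>n}\frac{M_l\,(q_{l-1}^{3/2}+1)}{q_l}\leq\eta_n.
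\end{equation}
In particular, the series $\sigma=c+\sum_{j\in S}\lambda_jb_j$ converges absolutely. By the second inequality in \eqref{E:conclusion}, $\sigma$ is an integer. Writing $p(x)=(\lfloor\lambda_jx\rfloor)_{j\in S}$, we now have
\[f(x)=\sigma x-\sum_{j\in S}p(x)_j\,b_j.\]

It remains to show that $p(x)\in\Lambda$. Fix any $i\in I$, and consider the integer vector $\mu=\sigma e_i-\kappa(e_i)-p(b_i)$. Since $f(b_i)=b(\kappa(e_i))$, we have $\sum_j\mu_jb_j=0$. For large $n$, \eqref{E:tail} and \eqref{E:tail2} give $|b(\mu_{\leq n})|\leq2\eta_n<s_n$, while
\[|\mu_{\leq n}|_1\leq|\sigma|+M_n+M_n(q_{n-1}^{3/2}+1)\leq q_{n-1}^2.\]
By $(\mathrm A_n)$, $\mu_{\leq n}=0$ for all large $n$. Thus $\mu=0$, and $p(b_i)\in\Lambda$. Since $b_i>0$ and $\sum_{j\in S}w_j<\infty$, it follows that $\sum_{j\in S}w_j|\lambda_j|<\infty$. Hence $p(x)\in\Lambda$ for every $x$, and $f(x)\equiv\sigma x\pmod G$.

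Together with Lemma \ref{L:group}, this proves the theorem.
\end{proof}

\section{Subgroups generated by independent sets}\label{S:free}

In this section we prove Theorem \ref{T:D}, by showing that a cocycle with values in such a group can be pushed into a countable subgroup. Let $D$ be $\Z$ or $\Q$, and let $G=\bigoplus_{t\in C}Dt$. For $g\in G$ write $g=\sum_tg_tt$, and let $\mathrm{supp}(g)$ be the finite set $\{t:g_t\neq0\}$. By the Lusin--Souslin theorem, $G$ is Borel and this expansion is a Borel function of $g$. The group $G$ is proper, since there is no nonzero Borel homomorphism $\R\to D$.

\begin{proof}[Proof of Theorem \ref{T:D}]
Let $f$ be Borel and $G$-additive. For $t\in C$, the coefficient $\gamma_t(x,y)=\delta f(x,y)_t$ is a cocycle with values in the discrete group $D$. Let $C_0$ be the set of $t$ for which $\gamma_t$ does not vanish almost everywhere.

The set $C_0$ is countable. To see this, let $\nu$ be a probability measure on $\R^2$ equivalent to Lebesgue measure, and let $X_k=\{(x,y):|\mathrm{supp}(\delta f(x,y))|\leq k\}$. The sets $X_k$ cover $\R^2$, and $\sum_t\nu(X_k\cap\{\gamma_t\neq0\})\leq k$ for each $k$.

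For $t\in C\setminus C_0$, Lemma \ref{L:null} gives $\gamma_t=\delta v_t$, where $v_t(x)$ is the almost sure value of $\gamma_t(x,\cdot)$. By Fubini's theorem, $v_t(x)$ is a Borel function of $(t,x)$. For each $x$, only finitely many $t$ satisfy $v_t(x)\neq0$. Indeed, any countable set of such $t$ is contained in $\mathrm{supp}(\delta f(x,y))$ for almost every $y$. We may therefore define
\[u(x)=\sum_{t\in C\setminus C_0}v_t(x)\,t\in G.\]
This function is Borel by the Lusin--Novikov theorem \cite[18.10]{Ke}. By construction, $\delta(f-u)$ takes values in the countable subgroup $\bigoplus_{t\in C_0}Dt$ of $G$. By Theorem \ref{T:KR}, $f-u$ is linear modulo that subgroup. Hence $f$ is $G$-linear.
\end{proof}

We end with a tautological example, for which we claim no novelty. In view of the results above, it shows that stability does not pass to Borel subgroups. It also shows that an unstable group need not contain an uncountable Polishable one.

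\begin{example}
Let $C$ be a Cantor set which is independent over $\Q$, and let $G$ be the group that it generates. By Theorem \ref{T:D}, $G$ is stable. By Theorem \ref{T:A}(2), it has no uncountable Polishable subgroup. Let $f\colon\R\to C$ be a Borel bijection. Extend $f^{-1}$ to a Borel homomorphism $\varphi\colon G\to\R$, and let $H=\ker\varphi$. Then $f$ is $H$-additive. If $f(x)-cx\in H$ for all $x$, then $c\R\subseteq G$, so $c=0$. But then $x=\varphi(f(x))=0$ for all $x$, which is absurd. So $H$ is not stable.
\end{example}

\end{document}
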